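\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Picard groups and normal crossings]{Picard groups of Poisson structures with normal crossing degeneracies}
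\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact Poisson manifold whose Pfaffian has normal crossing zeros, real or complex, we determine the Picard group and all Morita equivalent Poisson manifolds. There is no restriction on the dimension or on the symplectic leaves. The answer is given by the category of exit paths of the degeneracy divisor together with the residues of the symplectic form. It also describes holomorphic Morita equivalences.
\end{abstract}
\maketitle

\section{Introduction}

The Morita equivalences \cite{Xu} of an integrable Poisson manifold $M$ with itself form its \emph{Picard group} $\Pic(M)$. It was introduced by Bursztyn and Weinstein \cite{BW}, who showed that $\Pic(M)\cong\Out(\pi_1(M))$ for symplectic $M$. Its Lie algebra is known in general \cite{BF}, but the group has been computed in few cases. Radko and Shlyakhtenko \cite{RS} computed it for compact oriented surfaces on which the Poisson tensor vanishes linearly. Villatoro \cite{V} extended their work to orientable manifolds of any even dimension, provided that the Pfaffian vanishes linearly along a smooth compact hypersurface, each component of which contains a closed leaf. His proof restricts to a two-dimensional transversal meeting all the leaves.

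In this paper we allow the degeneracy locus to be singular and the leaves to be arbitrary. We call $(M^{2n},\pi)$ \emph{log symplectic} if, in suitable local coordinates $(x,z,y)\in\R^k\times\C^l\times\R^q$, the Pfaffian $\pi^n$ is a nonvanishing multivector times
\begin{equation}\label{eq:f}
f=x_1\cdots x_k\,|z_1|^2\cdots|z_l|^2 .
\end{equation}
The papers \cite{RS,V} concern the case $k\le1$, $l=0$. Our class is closed under products. It contains toric log symplectic manifolds \cite{GLPR}, the Poisson structures of stable generalized complex manifolds \cite{CG,CKW}, and holomorphic log symplectic manifolds with normal crossing divisor \cite{MPS}. Leaves can have any even codimension, so no reduction to surfaces is available.

The factors $x_i,z_j,\bar z_j$ of $f$ are the \emph{branches} of the degeneracy divisor. Let $\wh M$ be obtained from $M$ by passing to polar coordinates in each $z_j$. We attach to $(M,\pi)$ its \emph{period category} $\cP(M)$, which consists of
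\begin{itemize}
\item the category of homotopy classes of paths in $\wh M$ that may leave branches but never enter them, marked by the branches and the small loops around them;
\item the biresidues of $\omega=\pi^{-1}$, which are numbers attached to pairs of branches;
\item the monodromy of the primitives of the residues of $\omega$ along the branches.
\end{itemize}
Our main result (Theorem \ref{thm:main}) says that Morita equivalences between compact log symplectic manifolds correspond exactly to equivalences of their period categories. In particular,
\begin{equation}\label{eq:main}
\Pic(M)\cong\Out\cP(M),
\end{equation}
the group of self-equivalences of $\cP(M)$ up to isomorphism. More explicitly, there is an exact sequence
\begin{equation}\label{eq:seq}
Z\longrightarrow\R^N\longrightarrow\Pic(M)\longrightarrow G\longrightarrow1 .
\end{equation}
Here $N$ counts the components of the space of branches, $Z$ is the center of the marked path category, and the first map is given by periods. The group $G$ consists of the outer automorphisms of the marked path category that preserve biresidues and periods. For surfaces we recover the mapping class groups and tori of \cite{RS} (Example \ref{ex:surf}). We also obtain holomorphic Picard groups, and compute them in closed form for toric varieties (Example \ref{ex:toric}).

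Compactness is used only through a weaker condition, which we call \emph{fullness}. It is preserved by Morita equivalence, so we find the entire Morita class of $M$ among all Poisson manifolds, compact or not. We do not treat singularities worse than normal crossings; Remark \ref{rem:sharp} shows that the analogous description fails for them.

One direction of the proof is short. Both legs of a Morita equivalence induce equivalences of period categories. In the other direction we must build a bimodule from an equivalence $\Phi:\cP(M)\to\cP(M')$. In \cite{RS} bimodules come from diffeomorphisms, by the Dehn--Nielsen--Baer theorem, whereas our $M$ and $M'$ may have different dimensions. We proceed in three steps.
\begin{enumerate}
\item The topological part of $\Phi$ defines a manifold $Y$ with maps $s,t$ to $M,M'$, on which $s^*\omega-t^*\omega'$ has logarithmic poles.
\item The residue part of $\Phi$ selects local primitives of this form. Blowing up the zeros of their residues removes the poles and gives a symplectic manifold $X$.
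\item The fibers of $X$ are affine bundles over level sets of certain moment maps. Fullness says that these level sets are connected and simply connected.
\end{enumerate}

Several ideas come from earlier work. Symplectic groupoids were constructed by blowing up by Gualtieri and Li \cite{GL} for smooth divisors, and later for log-canonical and elliptic structures \cite{LR,We}. The period category plays the role of the decorated graphs of \cite{RS,GL,V}. Exit paths and their relation to sheaves are due to MacPherson; see \cite{T}. Residues and biresidues are standard tools in \cite{CG,GLPR,MPS}.

\section{Preliminaries on Morita equivalence and normal crossings}

\subsection{Morita equivalences.}
Poisson manifolds are assumed connected and Hausdorff. Bimodules and auxiliary manifolds need not be Hausdorff, since symplectic groupoids often are not \cite{GL}. A space is \emph{$1$-connected} if it is nonempty, connected and simply connected.

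A \emph{Morita equivalence} is a symplectic manifold $(X,\Omega)$ with submersions $M\xleftarrow{s}X\xrightarrow{t}M'$ such that
\begin{enumerate}
\item $s$ is a complete Poisson map and $t$ is a complete anti-Poisson map;
\item all fibers of $s$ and $t$ are Hausdorff and $1$-connected;
\item $\ker dt$ is the symplectic orthogonal of $\ker ds$.
\end{enumerate}
Such an $X$ is a principal bibundle for the source $1$-connected symplectic groupoids $\Gamma(M)$ and $\Gamma(M')$, so it is Hausdorff whenever $\Gamma(M)$ is. An isomorphism is a symplectomorphism commuting with $s$ and $t$. The composition $X\otimes X'=(X\times_{M'}X')/\Gamma(M')$ makes the isomorphism classes of self-equivalences into the group $\Pic(M)$; see \cite{BW}. Poisson structures that are nondegenerate on a dense open set are integrable \cite{CF}.

\subsection{Normal crossing divisors.}
A \emph{divisor} on a manifold $M$ will mean a sheaf of ideals $I\subset C^\infty_M$ which is generated by \eqref{eq:f} in suitable coordinates centered at any given point $p$. Such coordinates, ranging over a product of intervals and discs, form a \emph{chart at $p$}. The zero set of $I$ is denoted by $D$.

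The letter $w$ runs over the functions $x_i,z_j,\bar z_j$, so that $f=\prod w$. Divisibility refers to complex-valued smooth germs. Families indexed by $w$ are always subject to the reality condition $c_{\bar w}=\overline{c_w}$.

\begin{lem}\label{lem:div}
If $w$ divides $g_1g_2$ and $dg_1(p)$ is not a multiple of $dw(p)$, then $w$ divides $g_2$. The ideals $(w)$ at $p$ depend only on $I$.
\end{lem}
\begin{proof}
Let $\rho(g)$ be $g|_{w=0}$ if $w$ is real, and the formal series $\sum_j(\partial_{\bar w}^jg)|_{w=0}\,\bar w^j/j!$ otherwise. This is a ring homomorphism with kernel $(w)$. Indeed, in the non-real case Borel's lemma writes an element of the kernel as a multiple of $w$ plus a function flat along $\{w=0\}$, and flat functions are divisible by $w$. The hypothesis implies that $\rho(g_1)$ is nonzero at a dense set of points of $\{w=0\}$ near $p$. Its values lie in the integral domain $\C$ or $\C[[\bar w]]$, so $\rho(g_2)=0$.

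Given two charts at $p$, compare the lowest order terms of the two generators. By unique factorization of polynomials, their factors are paired off with proportional differentials. By the first assertion, paired factors divide each other.
\end{proof}

The ideals $(w)$ are the \emph{branches} at $p$, and their number is the \emph{depth} of $p$. A real branch has two \emph{sides}. The \emph{strata} are the components of the sets of constant depth, and $\nu_p$ is the normal space to the stratum at $p$. A smooth map $\varphi:W\to M$ is \emph{strict} if it is transverse to the strata and $W$ carries the divisor $\varphi^*I$. Then the $\varphi^*w$ are part of a chart on $W$, so $\varphi$ identifies branches, sides and normal spaces.

A vector field $V$ is \emph{logarithmic} if $V(w)\in(w)$ for all branches. Since $V(f)\equiv V(w)f/w$ modulo $w$, Lemma \ref{lem:div} shows that these are exactly the vector fields preserving $I$. They are the sections of a bundle $A$, whose complexification has the frame $e_w=w\partial_w$, $\partial_y$, with dual frame $d\log w$, $dy$. Sections of $\wedge^\bullet A^*$ are \emph{logarithmic forms}. A logarithmic $1$-form $\lambda$ is an ordinary smooth form if and only if $w$ divides $\lambda(e_w)$ for each $w$.

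Along $\{w=0\}$, the section $e_w$ is independent of the chart. The $e_w(p)$ form a basis of the complexification of $\fg_p=\ker(A_p\to T_pM)$, so $\fg_p^*$ is the space of families $(c_w)$. The \emph{residue} of a logarithmic $1$-form is $\Res_p\lambda=\lambda|_{\fg_p}$. The \emph{biresidue} of a logarithmic $2$-form is $\kappa_p(\Theta)=\Theta|_{\fg_p}$.

\subsection{Log symplectic manifolds.}
A Poisson manifold is \emph{log symplectic} if the ideal $I$ of its Pfaffian is a divisor in the above sense.

\begin{lem}
On a log symplectic manifold, $\omega=\pi^{-1}$ is a closed logarithmic form, nondegenerate on $A$.
\end{lem}
\begin{proof}
Hamiltonian vector fields preserve $I$, so $\{w,g\}\in(w)$ for all $g$. Lemma \ref{lem:div} then gives $\{w,w'\}\in(ww')$. Thus $\pi$ is a section of $\wedge^2A$, and by \eqref{eq:f} its top power generates $\wedge^{2n}A$.
\end{proof}

\begin{lem}\label{lem:bimod}
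Let $X$ be a Morita equivalence between a log symplectic manifold $M$ and a Poisson manifold $M'$. Then $M'$ is log symplectic, $s$ and $t$ are strict for the same divisor on $X$, and $\Omega=s^*\omega-t^*\omega'$.
\end{lem}
\begin{proof}
The dimension of $M'$ is even, because $\dim X=\dim M+\dim M'$. Complete the pull-backs of coordinates on $M$ to coordinates on $X$. Then $s^*\pi$ and $\Omega|_{\ker ds}$ are complementary diagonal blocks of $\Omega^{-1}$ and $\Omega$. By Jacobi's identity for complementary minors, their Pfaffians agree up to a unit. The Hamiltonian vector fields of the coordinates of $M'$ form a frame of $\ker ds$, in which $\Omega|_{\ker ds}$ has matrix $\pm t^*\pi'$. Hence $s^*I=t^*I'$.

Vector fields tangent to the $t$-fibers preserve this ideal, so they are tangent to the strata of $X$. A local section $\sigma$ of $t$ is therefore transverse to the strata, and $I'=\sigma^*s^*I$ is a divisor. Off the divisor we have the orthogonal splitting $TX=\ker dt\oplus\ker ds$, which gives the formula for $\Omega$.
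\end{proof}

\section{Exit paths}

In this section $M$ is any manifold with a divisor. We include proofs because we need the non-Hausdorff case.

\subsection{The category $\cE(M)$.}
Replace each $z_j$ by polar coordinates $(r_j,\theta_j)$ with $r_j\ge0$. By Lemma \ref{lem:div} this defines a manifold with corners $\wh M\to M$, whose fibers are tori. Strict maps lift, with $\wh W=W\times_M\wh M$. Strata, branches and the spaces $\fg$ on $\wh M$ are pulled back from $M$. A \emph{box} at $a\in\wh M$ is obtained from a chart at the image of $a$ by restricting each $\theta_j$ to an interval. The signs of the $x_i$ and $r_j$ cut the box into convex pieces, called the \emph{directions} at $a$. Thus a direction specifies which branches are left, and to which side in the case of a real branch.

An \emph{exit path} is a continuous path in $\wh M$ along which the depth does not increase. The category $\cE(M)$ has the points of $\wh M$ as objects. Its morphisms are exit paths, up to homotopy through exit paths with fixed ends. Along an exit path in a box, each $x_i$ and $r_j$ vanishes on an initial interval, possibly empty, and has constant sign afterwards. Linear interpolation therefore shows that
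\begin{equation}\label{eq:box}
\text{exit paths in a box with the same ends define the same morphism.}
\end{equation}
The isomorphisms of $\cE(M)$ form the fundamental groupoids of the strata of $\wh M$.

Let $\gamma:a\to b$ be an exit path. Continuing branches and sides backwards gives an injection $\gamma^*$ from those at $b$ to those at $a$. The remaining branches at $a$ are left by $\gamma$, each real one to a definite side. This defines a direction $\dir\gamma$ at $a$. Both $\gamma^*$ and $\dir\gamma$ can be read off from a chain of boxes covering $\gamma$, so they are locally constant in a homotopy and depend only on the morphism. Finally, a non-real branch $w$ at $a$ has a \emph{meridian} $\ell_w\in\Aut(a)$. This is the loop in the torus through $a$ along which $\arg w$ increases by $2\pi$ and the other angles are fixed.

\subsection{Constructible sheaves.}
A sheaf of sets on $\wh M$ is \emph{constructible} if it is locally constant on each stratum. The next lemma is MacPherson's correspondence \cite{T}.

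\begin{lem}\label{lem:sheaf}
Transport along exit paths turns a constructible sheaf into a functor from $\cE(M)$ to sets. Sections of the sheaf are the families of germs invariant under transport. Every functor arises in this way.
\end{lem}
\begin{proof}
The pull-back of the sheaf to an exit path is locally constant on intervals $[0,\tau_1]$, $(\tau_1,\tau_2],\dots$, so a germ at $0$ extends to a unique section. Given a homotopy, this section extends to a neighborhood of the path in the square, so its final value is locally constant. A germ at $a$ extends over a small box, and the extension is its transport along segments. This proves the statement on sections.

Given a functor $\cY$, each element of $\cY(a)$ defines a section of $\bigsqcup_b\cY(b)\to\wh M$ over any box at $a$, by applying $\cY$ to segments. By \eqref{eq:box}, two such sections that agree at a point agree near it. They are thus the basic open sets of an \'etale space. It is a covering over each stratum, since paths in a stratum are invertible.
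\end{proof}

\subsection{Factorization of exit paths.}

\begin{lem}\label{lem:factor}
If $\gamma_i:a\to b_i$, $i=1,2$, have the same direction, there is a unique isomorphism $\eta:b_1\to b_2$ with $\eta\gamma_1=\gamma_2$.
\end{lem}
\begin{proof}
Fix a box $U$ at $a$. Cut an exit path from $a$ into pieces lying in boxes, the first of them in $U$. Replace the last piece by a segment, which lies in the final stratum except perhaps for its initial point. Move the last break point slightly along this segment, and repeat with the preceding piece. In the end the path is a segment in $U$ followed by a path in the final stratum. For $\gamma_1$ and $\gamma_2$ these segments end in the same convex piece of $U$, so \eqref{eq:box} gives $\eta$.

For uniqueness, suppose that $\eta\gamma_1=\gamma_1$. Let $S$ be the stratum of $b_1$, and take the direct image in $\wh M$ of the sheaf of sections of the universal cover of $S$. It is constructible. Its stalk at a point is a product of fibers of the cover, one for each direction lying in $S$. By the factorization above, transport along $\gamma_1$ maps onto the fiber at $b_1$. Hence $\eta$ acts trivially on that fiber, and $\eta=1$.
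\end{proof}

\begin{lem}\label{lem:subm}
A strict submersion $\varphi:W\to M$ with $1$-connected fibers induces an equivalence $\cE(W)\to\cE(M)$.
\end{lem}
\begin{proof}
The lift $\wh W\to\wh M$ has the same fibers. Let $S$ be a stratum of $\wh M$. Any covering of the preimage of $S$ is trivial on the fibers, and descends to $S$ by means of local sections. So this preimage is a single stratum, with the same fundamental group as $S$. Thus $\varphi$ induces an equivalence on the groupoids of isomorphisms. It is also bijective on directions. This suffices: by Lemma \ref{lem:factor}, the morphisms $a\to b$ of a given direction correspond to the isomorphisms to $b$ from the end of a segment in that direction.
\end{proof}

\section{Residues and periods}

\subsection{Potentials.}
We begin with the usual logarithmic Poincar\'e lemma.

\begin{lem}\label{lem:poinc}
On a chart, a closed logarithmic form is the sum of a constant coefficient form in the $d\log w$ and the differential of a logarithmic form. A logarithmic $1$-form with smooth differential and zero residues is smooth.
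\end{lem}
\begin{proof}
Subtract a constant form, so that the terms without $dy$ of the resulting form $\vartheta$ vanish at the origin. Let $\delta_\tau$ be the dilations of the chart and $E$ the Euler vector field. The coefficients of $\delta_\tau^*\vartheta$ and $\delta_\tau^*i_E\vartheta$ are smooth up to $\tau=0$ and vanish there. Hence $\vartheta=d\int_0^1\delta_\tau^*i_E\vartheta\,d\tau/\tau$. A $1$-form with smooth differential is locally a smooth form plus a closed one, hence a smooth form plus $\sum c_w\,d\log w$. The constants $c_w$ are its residues.
\end{proof}

A closed logarithmic $2$-form $\Theta$ can thus be written on a chart as
\begin{equation}\label{eq:normal}
\Theta=\tfrac12\sum\kappa_{ww'}\,d\log w\wedge d\log w'+d\lambda .
\end{equation}
The constants $\kappa_{ww'}$ give the biresidues at all points of the chart.

A \emph{log function} near $a\in\wh M$ is a smooth function on $\wh M$ plus a linear combination of the $\log|w|$. Its differential is a section of the pull-back of $A^*\otimes\C$. The \emph{face} of a branch $w$ is the subset $\{|w|=0\}$ of $\wh M$.

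\begin{defn}
A \emph{potential} of $\Theta$ at $a$ is a family $m=(m_w)$ of germs of log functions, one for each branch at $a$, with $dm_w=i_{e_w}\Theta$ at the points of the face of $w$. Each $m_w$ is taken modulo smooth functions vanishing on that face. The set of potentials at $a$ is denoted by $\bA_a=\bA_a(\Theta)$.
\end{defn}

Potentials are additive in $\Theta$ and pull back under strict maps. They are unchanged when a closed smooth form is added to $\Theta$.

\begin{lem}\label{lem:pot}
The $\bA_a$ are affine spaces over $\fg_a^*$ and form a constructible sheaf. If $\kappa(\Theta)=0$ and $m$ is a global section, then on each chart there is a logarithmic form $\lambda$ with $d\lambda=\Theta$ and $m_w=-\lambda(e_w)$. Any two such forms differ by a smooth form.
\end{lem}
\begin{proof}
The Lie derivative $L_{e_w}\lambda$ vanishes where $w=0$. So in the notation of \eqref{eq:normal},
\begin{equation}\label{eq:pot}
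m_w=\sum_{w'}\kappa_{ww'}\log w'-\lambda(e_w)
\end{equation}
is a potential on a whole box. Here $\log x_i$ means $\log|x_i|$. If the differential of a log function vanishes along a face, evaluating it at $a$ on $x_i\partial_{x_i}$ and $r_j\partial_{r_j}$ shows that there are no logarithmic terms. The function is then constant on the face. So all potentials are obtained from \eqref{eq:pot} by adding constants, which proves the first assertion.

If $\kappa=0$, then $m_w+\lambda(e_w)$ is constant on the face of $w$, which is connected over the chart. We remove these constants by adding some $\sum c_w\,d\log w$ to $\lambda$. The last assertion follows from Lemma \ref{lem:poinc}.
\end{proof}

By Lemma \ref{lem:sheaf}, each $\gamma:a\to b$ induces an affine map $\gamma_*:\bA_a\to\bA_b$.

\subsection{The period category.}
A \emph{matching} from $a\in\wh M$ to $a'\in\wh M'$ is a bijection of branches commuting with conjugation, together with bijections between the sides of matched real branches. It identifies directions, and identifies $\fg_a$ with $\fg_{a'}$. An isomorphism $\eta$ in $\cE(M)$ induces a matching $\eta_*$, which respects meridians and biresidues.

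\begin{defn}\label{def:P}
The \emph{period category} $\cP(M,\Theta)$ is $\cE(M)$ together with its branches, sides, directions, meridians, biresidues and potentials. A \emph{morphism} $\Phi=(F,\beta,\alpha)$ from $\cP(M,\Theta)$ to $\cP(M',\Theta')$ consists of a functor $F:\cE(M)\to\cE(M')$, matchings $\beta_a$ from $a$ to $Fa$, and affine maps $\alpha_a:\bA_a\to\bA_{Fa}$ with linear part $\beta_a$. For all $a$ and all $\gamma:a\to b$ we require that
\begin{enumerate}
\item $\beta_a\gamma^*=(F\gamma)^*\beta_b$ and $\beta_a(\dir\gamma)=\dir F\gamma$;
\item $F\ell_w=\ell_{\beta_aw}$, and $\beta_a$ carries $\kappa_a$ to $\kappa_{Fa}$;
\item $\alpha_b\gamma_*=(F\gamma)_*\alpha_a$.
\end{enumerate}
An \emph{isomorphism} $\Phi_1\cong\Phi_2$ is a natural isomorphism $\eta:F_1\to F_2$ with $\eta_*\beta_1=\beta_2$ and $\eta_*\alpha_1=\alpha_2$. We call $\Phi$ an \emph{equivalence} if $F$ is one.
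\end{defn}

An equivalence has an inverse up to isomorphism, obtained by transporting $\beta^{-1}$ and $\alpha^{-1}$ to a quasi-inverse of $F$. So the isomorphism classes of self-equivalences form a group $\Out\cP(M,\Theta)$. A strict map $\varphi$ induces a morphism $\varphi_*:\cP(W,\varphi^*\Theta)\to\cP(M,\Theta)$. Adding a closed smooth form to $\Theta$ does not change $\cP(M,\Theta)$. For a log symplectic manifold we write $\cP(M)=\cP(M,\omega)$.

Let $X$ be a Morita equivalence of log symplectic manifolds. By Lemma \ref{lem:bimod} we have $\cP(X,s^*\omega)=\cP(X,t^*\omega')$, and by Lemma \ref{lem:subm} both $s_*$ and $t_*$ are equivalences. We obtain an equivalence
\[
\Phi_X=t_*s_*^{-1}:\cP(M)\to\cP(M'),
\]
whose isomorphism class depends only on that of $X$.

\subsection{Full log symplectic manifolds.}
Let $S$ be a stratum of a log symplectic manifold. A \emph{frame} at $p\in S$ is a linear isomorphism $\R^k\times\C^l\to\nu_p$ under which each $dw$ becomes a multiple of one of the standard forms $dx_i,dz_j,d\bar z_j$. The multipliers $v_w$, together with $y$, are local coordinates on the bundle of frames. Its tangent bundle is the pull-back of $A$, by $v_w\partial_{v_w}\mapsto e_w$ and $\partial_y\mapsto\partial_y$. This is independent of the chart, since $v_w$ and $w$ are multiplied by the same units.

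Let $E_S$ be the universal cover of a component of the frame bundle. The components are permuted transitively by the structure group, so the choice does not matter. The frames identify all the $\fg_p$ with one space $\fg$. A \emph{moment map} is a map
\[
\mu:E_S\to\fg^*,\qquad d\mu_w=i_{e_w}\omega .
\]
Locally one is given by \eqref{eq:pot}, with $v_{w'}$ in place of $w'$. So $\mu$ exists and is unique up to a constant. It is a submersion because $\omega$ is nondegenerate.

\begin{defn}
$M$ is \emph{full} if $\mu^{-1}(c)$ is $1$-connected for every stratum and every $c\in\fg^*$.
\end{defn}

\begin{lem}\label{lem:full}
If $D$ is compact, then $M$ is full.
\end{lem}
\begin{proof}
For an open stratum $\fg=0$, so let $S\subset D$. A bundle metric on $A$ gives a Riemannian metric on the frame bundle. We claim that it is complete. A curve of finite length projects to a curve of finite length in $D$, which has a limit. In a chart at this limit, the logarithms of the nonvanishing $w$ and of the multipliers $v_w$ of the other branches have finite variation. Thus the limit lies in $S$ and the frames converge. Hence the frame bundle and $E_S$ are complete.

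The maps $d\mu$ have uniformly bounded right inverses. Indeed, in a chart we can use $c\mapsto\pm\omega^{-1}(\sum c_w\,d\log w)$, and $D$ is covered by finitely many compact subsets of charts. So the lift of a constant vector field on $\fg^*$ orthogonal to the level sets is bounded, and therefore complete. The flows of these lifts give $E_S\cong\mu^{-1}(c)\times\fg^*$ for every $c$.
\end{proof}

\section{The Picard group of a log symplectic manifold}

Until Section \ref{sub:main}, we fix log symplectic manifolds $M,M'$, not necessarily full, and an equivalence $\Phi=(F,\beta,\alpha):\cP(M)\to\cP(M')$.

\subsection{The logarithmic product.}
The following space is a version of the log pair groupoid of \cite{GL}. Let $H$ be the set of triples $(p,p',u)$, where $p\in M$, $p'\in M'$, and $u:\nu_p\to\nu_{p'}$ is a linear isomorphism pulling each $dw'$ back to a multiple of some $dw$. Choose charts at $p$ and $p'$, and let $w'$ denote the branch paired with $w$ by $u$. Then $H$ has coordinates $(w,y,v_w,y')$, with $v_w\ne0$ and
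\begin{equation}\label{eq:H}
w'=v_ww .
\end{equation}
The corresponding isomorphism of normal spaces is diagonal, with entries $v_w$ for the vanishing $w$. Multiplying $w$ and $w'$ by units multiplies $v_w$ by their ratio. So $H$ is a manifold, possibly non-Hausdorff, and its projections $s,t$ to $M,M'$ are strict submersions.

The forms $d\log w,dy,d\log w',dy'$ are a logarithmic coframe, so $A_H=s^*A\oplus t^*A'$. The fibers of $s$ are unions of frame bundles of strata of $M'$, with tangent bundle $t^*A'$. The same holds for $t$ with the roles exchanged. By Lemma \ref{lem:div} and \eqref{eq:H}, two maps $\varphi:W\to M$ and $\varphi':W\to M'$ that are strict for the same divisor on $W$ lift to a unique smooth map $W\to H$.

\subsection{The logarithmic bimodule.}

\begin{prop}\label{prop:Y}
There is a local diffeomorphism $Y\to H$, which is a covering over each stratum, with the following properties.
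\begin{enumerate}
\item For $\varphi,\varphi'$ as above, smooth lifts $W\to Y$ correspond to natural isomorphisms $\eta:F\varphi_*\to\varphi'_*$ compatible with the matchings.
\item The $s$-fibers of $Y$ are the spaces $E_{S'}$ for the strata $S'$ of $M'$, and the $t$-fibers are the spaces $E_S$ for the strata $S$ of $M$. Every stratum occurs.
\end{enumerate}
\end{prop}
\begin{proof}
A point $h\in\wh H$ gives a matching $\beta_h$ from $a=s(h)$ to $a'=t(h)$. Put
\[
\cY(h)=\{\text{isomorphisms }\eta:Fa\to a'\text{ with }\eta_*\beta_a=\beta_h\}.
\]
Let $\delta:h_1\to h_2$ be a morphism of $\cE(H)$, and let $\eta_1\in\cY(h_1)$. By Definition \ref{def:P}(1), the morphisms $F(s_*\delta)$ and $(t_*\delta)\eta_1$ have the same direction. By Lemma \ref{lem:factor} there is a unique isomorphism $\eta_2$ with
\begin{equation}\label{eq:nat}
\eta_2\,F(s_*\delta)=(t_*\delta)\,\eta_1 .
\end{equation}
Pulling back branches and sides along both members, and using that $(Fs_*\delta)^*$ is injective, we get $\eta_2\in\cY(h_2)$. By uniqueness $\cY$ is a functor, hence a constructible sheaf on $\wh H$.

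If $\delta$ is a meridian, then $\eta_2=\eta_1$ by Definition \ref{def:P}(2). So the sheaf is constant on the fibers of $\wh H\to H$. Over each chart this map is proper with connected fibers. By proper base change, $\cY$ is the pull-back of its direct image on $H$. Let $Y$ be the \'etale space of the direct image. It is a covering over each stratum, because $\wh H\to H$ has local sections there.

Lifts $W\to Y$ are sections of the pulled-back sheaf on $W$, or equivalently on $\wh W$. By Lemma \ref{lem:sheaf} they are the families $\eta$ satisfying \eqref{eq:nat}, which is naturality. This proves (1).

Fix $a\in\wh M$ over $p$. The $s$-fiber of $H$ over $p$ equals that of $\wh H$ over $a$. It is a principal $\R_{>0}^{k+l}$-bundle over the space of points $a'$ equipped with a matching from $a$. The $s$-fiber of $Y$ is the pull-back of this bundle to the space of all isomorphisms $\eta:Fa\to a'$. By \eqref{eq:nat}, the latter is the universal cover of the stratum of $Fa$. So the $s$-fiber of $Y$ is a $1$-connected cover of a component of a frame bundle. For a $t$-fiber, fix $a'$ and an isomorphism $Fa_0\cong a'$. Since $F$ is fully faithful, the pairs $(a,\eta:Fa\to a')$ form the universal cover of the stratum of $a_0$, and the same argument applies. Every stratum occurs because $F$ is an equivalence.
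\end{proof}

Applying (1) to the identity of $Y$ gives a tautological isomorphism $\eta:Fs_*\to t_*$. The closed logarithmic form
\[
\Theta=s^*\omega-t^*\omega'
\]
is nondegenerate on $A_Y=s^*A\oplus t^*A'$, and $\kappa(\Theta)=0$ by Definition \ref{def:P}(2). For $h\in\wh Y$, choose $m\in\bA_{s(h)}$ and put
\begin{equation}\label{eq:mPhi}
m^\Phi(h)=s^*m-t^*(\eta_*\alpha m)\in\bA_h(\Theta).
\end{equation}
This does not depend on $m$, since $\eta_*\alpha$ has linear part $\beta_h$. It is invariant under transport by \eqref{eq:nat} and Definition \ref{def:P}(3). Thus $m^\Phi$ is a global potential. By Lemma \ref{lem:pot}, each chart of $Y$ carries a form $\lambda$, unique up to smooth forms, with
\[
d\lambda=\Theta,\qquad \lambda(e_w)=-m^\Phi_w\ \text{ on the face of }w.
\]
In particular, $\Res\lambda$ is globally defined.

\subsection{The symplectic bimodule.}
Over a chart $U$ at $h_0\in Y$, write $c_w=\lambda(e_w)$ and define
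\begin{equation}\label{eq:X}
X_\Phi|_U=\{(h,\xi)\in U\times\fg_{h_0}^*:\ c_w(h)=\xi_w\,w(h)\text{ for all }w\}.
\end{equation}
Where $w\ne0$, the variable $\xi_w$ is determined and can be dropped. A change of chart or of $\lambda$ replaces each remaining $w$ by $g_1w$ and $c_w$ by $c_w+g_2w$, with $g_1$ a unit. We glue by $\xi_w\mapsto(\xi_w+g_2)/g_1$. The functions $g_1,g_2$ are unique, so the cocycle condition holds. We obtain a space $X_\Phi\to Y$.

\begin{prop}\label{prop:X}
The space $X_\Phi$ is a manifold with the following properties.
\begin{enumerate}
\item The maps $s,t$ on $X_\Phi$ are submersions. On each $s$- or $t$-fiber of $Y$, the function $\Res\lambda$ is a moment map up to sign, and the corresponding fiber of $X_\Phi$ is an affine bundle over its zero set.
\item The form $\Theta$ pulls back to a smooth symplectic form $\Omega$. The map $s$ is complete Poisson, $t$ is complete anti-Poisson, and $\ker dt=(\ker ds)^\perp$.
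\item Let $\varphi:W\to M$ and $\varphi':W\to M'$ be strict, with $\varphi^*\omega-\varphi'^*\omega'$ smooth. Then smooth lifts $W\to X_\Phi$ correspond to isomorphisms $\Phi\varphi_*\cong\varphi'_*$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Where $w=0$ we have
\[
dc_w=-i_{e_w}\Theta=t^*i_{e_{w'}}\omega'-s^*i_{e_w}\omega .
\]
So $\Res\lambda$ is a moment map on each $s$-fiber, and $-\Res\lambda$ is one on each $t$-fiber. Take the $w$ in \eqref{eq:X} to be pulled back from $M$, and restrict the equations to the $s$-fiber over $p$. Those with $w(p)\ne0$ determine $\xi_w$. The others say that $\Res\lambda=0$ and leave $\xi_w$ free. Moment maps are submersions, so the equations are independent even after this restriction. Hence $X_\Phi$ is a manifold of dimension $\dim M+\dim M'$, and $s$ is a submersion with the stated fibers. The argument for $t$ is symmetric. In particular, the complement of the divisor is dense in $X_\Phi$.

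(2) On $X_\Phi$ we have $c_w\,d\log w=\xi_w\,dw$. So $\lambda$ and $\Omega=d\lambda$ are smooth there. For $g\in C^\infty(M)$, let $V$ be the section of $s^*A\subset A_Y$ with $i_V\Theta=s^*dg$. It is tangent to the $t$-fibers and projects to the Hamiltonian vector field of $g$. The form $L_V\lambda=d(s^*g+\lambda(V))$ is smooth, and it differs from $\sum V(c_w)\,d\log w$ by a smooth form. We can therefore write $V(c_w)=b_ww$ and $V(w)=b'_ww$, with $b_w,b'_w$ smooth on $U$. The vector field
\[
\widetilde V_g=V+\sum_w(b_w-b'_w\xi_w)\,\partial_{\xi_w}
\]
annihilates every $c_w-\xi_ww$, so it is tangent to $X_\Phi$. By density these local lifts agree, and $i_{\widetilde V_g}\Omega=s^*dg$.

If $g$ runs over coordinates on $M$, the forms $s^*dg$ are independent. So the $\widetilde V_g$ are independent and form a frame of $\ker dt$. Likewise $\ker ds$ has a frame $\widetilde V_{g'}$ with $i_{\widetilde V_{g'}}\Omega=t^*dg'$. A vector in the kernel of $\Omega$ is killed by all $s^*dg$, so it is a combination of the $\widetilde V_{g'}$. It vanishes because the $t^*dg'$ are independent. Thus $\Omega$ is symplectic. The same formulas show that $s$ is Poisson, that $t$ is anti-Poisson, and that the fibers are orthogonal.

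On a $t$-fiber of $H$, the field $V$ is linear in the multipliers of the frame. So its integral curves exist as long as their projections to $M$ do. They lift to the covering in $Y$, and then to $X_\Phi$ because $\widetilde V_g$ is affine in $\xi$. Hence $s$ is complete, and so is $t$ by symmetry.

(3) Let $\psi:W\to Y$ correspond to $\eta$ as in Proposition \ref{prop:Y}. By \eqref{eq:X}, $\psi$ lifts to $X_\Phi$ if and only if each $\psi^*w$ divides $\psi^*c_w$, and the lift is then unique. This condition says that $\psi^*\lambda$ is smooth. Since $d\psi^*\lambda$ is smooth, Lemma \ref{lem:poinc} makes it equivalent to $\psi^*m^\Phi=0$. By \eqref{eq:mPhi}, this says that $\eta$ is compatible with the potentials.
\end{proof}

\subsection{The Picard group.}\label{sub:main}

\begin{thm}\label{thm:main}
Let $M$ be a full log symplectic manifold, for instance a compact one.
\begin{enumerate}
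\item Every Poisson manifold Morita equivalent to $M$ is log symplectic and full.
\item If $M'$ is log symplectic and full, then $X\mapsto\Phi_X$ is a bijection from isomorphism classes of Morita equivalences between $M$ and $M'$ to isomorphism classes of equivalences $\cP(M)\to\cP(M')$.
\item The map $X\mapsto\Phi_X^{-1}$ is a group isomorphism $\Pic(M)\cong\Out\cP(M)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $X$ be a Morita equivalence between $M$ and a Poisson manifold $M'$, which is log symplectic by Lemma \ref{lem:bimod}. We first show that
\begin{equation}\label{eq:recon}
\Phi\cong\Phi_X\quad\text{implies}\quad X\cong X_\Phi .
\end{equation}
By Proposition \ref{prop:X}(3), an isomorphism $\Phi s_*\cong t_*$ gives a map $j:X\to X_\Phi$ commuting with $s$ and $t$. Both symplectic forms equal $s^*\omega-t^*\omega'$ and the dimensions agree, so $j$ is a local symplectomorphism. It intertwines the Hamiltonian vector fields of $s^*g$ for compactly supported $g$. On both sides these are complete and span the $t$-fibers. Their flows provide local trivializations, so $j$ is a covering map on each $t$-fiber. The $t$-fibers of $X_\Phi$ are $1$-connected, by Proposition \ref{prop:X}(1) and the fullness of $M$. Hence $j$ is bijective, which proves \eqref{eq:recon}.

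(1) Take $\Phi=\Phi_X$. By \eqref{eq:recon}, the zero set of $\Res\lambda$ in every $s$-fiber of $Y$ is $1$-connected. We must show the same for the other levels. Fix an $s$-fiber $E_0$ and a point $h_0\in E_0$. Let $h_\tau$ be a path in the $t$-fiber of $h_0$, lying over $(p_\tau,p',u_\tau)\in H$, and let $E_\tau$ be the $s$-fiber of $h_\tau$. The maps
\[
(p_0,p'',u)\mapsto(p_\tau,p'',u\,u_0^{-1}u_\tau)
\]
are diffeomorphisms between $s$-fibers of $H$, and each point moves within its stratum. So they lift to diffeomorphisms $E_0\to E_\tau$ taking $h_0$ to $h_\tau$. These preserve the differentials of the moment maps, and therefore change $\Res\lambda$ by the constant $\Res_{h_\tau}\lambda-\Res_{h_0}\lambda$. Since $M$ is full, this constant can be given any value. Thus every level in $E_0$ is diffeomorphic to the zero level in some $E_\tau$, and $M'$ is full.

(2) Injectivity follows from \eqref{eq:recon}. If $M$ and $M'$ are full, then $X_\Phi$ is a Morita equivalence for every $\Phi$, by Proposition \ref{prop:X}(1),(2). Part (3), applied to the identity of $X_\Phi$, gives $\Phi s_*\cong t_*$. So $\Phi_{X_\Phi}\cong\Phi$.

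(3) Let $X'$ be a Morita equivalence between $M'$ and $M''$. The manifold $W=X\times_{M'}X'$ maps strictly to $X$, $X'$ and $X\otimes X'$. Let $\varphi$ and $\varphi''$ be its maps to $M$ and $M''$. Then
\[
\Phi_{X\otimes X'}\,\varphi_*\cong\varphi''_*\cong\Phi_{X'}\Phi_X\,\varphi_* .
\]
By Lemma \ref{lem:subm}, applied to $W\to X$ and $X\to M$, the morphism $\varphi_*$ is an equivalence. Hence $\Phi_{X\otimes X'}\cong\Phi_{X'}\Phi_X$.
\end{proof}

To separate the topology from the periods, let $\mathcal B$ be the category of pairs $(a,w)$, with $w$ a branch at $a$. It has a morphism $(a,\gamma^*w)\to(b,w)$ for each $\gamma:a\to b$ and each branch $w$ at $b$. Let $N$ be the number of its components. Choose $m_a\in\bA_a$ for all $a$. Then
\[
\per(\gamma,w)=(\gamma_*m_a-m_b)_w
\]
is a cocycle. Its class in $H^1(\mathcal B;\C)$, the \emph{period class}, is independent of the choices. If $D$ is a smooth hypersurface, this is the de Rham class of the residue of $\omega$ on $D$.

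A \emph{marked equivalence} is a pair $(F,\beta)$, with $F$ an equivalence, which satisfies conditions (1) and (2) of Definition \ref{def:P} and preserves the period class. Let $G$ be the group of isomorphism classes of marked self-equivalences. Let $Z$ be the group of automorphisms of the identity functor of $\cE(M)$ that act trivially on branches and sides.

\begin{cor}\label{cor:seq}
Two full log symplectic manifolds are Morita equivalent if and only if there is a marked equivalence between them. For full $M$, the sequence \eqref{eq:seq} is exact.
\end{cor}
\begin{proof}
Given $(F,\beta)$, write $\alpha_a(m_a)=m'_{Fa}+\beta_ac_a$ with $c_a\in\fg_a^*$. Condition (3) of Definition \ref{def:P} becomes
\[
\per'(F\gamma,\beta_bw)-\per(\gamma,w)=c_{b,w}-c_{a,\gamma^*w}.
\]
A complex solution exists exactly when the period classes correspond. Replacing $c_w$ by $\frac12(c_w+\overline{c_{\bar w}})$ gives one satisfying the reality condition. This proves the first statement and the surjectivity onto $G$. The kernel is represented by the triples $(\id,\id,\alpha)$. For these, $c$ is constant on the components of $\mathcal B$, so it ranges over $\R^N$. Such a triple is isomorphic to the identity exactly when $\alpha$ is the translation of potentials induced by an element of $Z$.
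\end{proof}

Now let $M$ be a compact complex manifold with a holomorphic Poisson structure $\omega_\C^{-1}$ whose Pfaffian defines a reduced normal crossing divisor. Then $\omega=\operatorname{Re}\omega_\C$ is log symplectic in our sense. A \emph{holomorphic Morita equivalence} is a holomorphic symplectic manifold, with holomorphic $s$ and $t$, whose real part is a Morita equivalence. The self-equivalences form a group $\Pic_{\mathrm{hol}}(M)$; compare \cite{BGZ}.

\begin{cor}\label{cor:hol}
For such $M$ and $M'$, holomorphic Morita equivalences correspond, up to isomorphism, to the equivalences $\cP(M)\to\cP(M')$ that match holomorphic branches with holomorphic branches.
\end{cor}
\begin{proof}
If $X$ is holomorphic, then $\Phi_X$ has this property. If $\Phi$ has it, then $Y$ lies over the open subset of $H$ where $u$ is complex linear, so $Y$ is a complex manifold. The formula in Lemma \ref{lem:poinc} preserves holomorphic forms, and the constants in Lemma \ref{lem:pot} are adjusted by forms $\operatorname{Re}(c\,d\log z_j)$. So $\lambda$ can be taken to be the real part of a holomorphic primitive of $s^*\omega_\C-t^*\omega'_\C$. Then the equations \eqref{eq:X}, the gluing maps and the lifted primitive are holomorphic, and $X_\Phi$ is a holomorphic Morita equivalence. Finally, a real isomorphism between holomorphic equivalences is holomorphic off the divisor, where $(s,t)$ is a local biholomorphism. By continuity it is holomorphic everywhere.
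\end{proof}

\subsection{Examples.}

\begin{example}\label{ex:surf}
Let $M$ be a compact oriented surface, with $\pi$ vanishing linearly on curves $T_1,\dots,T_N$, $N\ge1$, and with open leaves $L_j$. Choose $a_i\in T_i$ and segments from $a_i$ to points $b_i^\pm$ on its two sides. We may restrict $\cE(M)$ to these objects. The loop $T_i$ generates $\Aut(a_i)$ and translates the line $\bA_{a_i}$ by the modular period $\rho_i\neq0$.

Let $K\subset\Pic(M)$ be the finite index subgroup fixing each curve and each side. An element of $K$ is represented by a $\Phi$ fixing the chosen points and segments. Each $\alpha_{a_i}$ is then an arbitrary translation, and $F$ fixes $T_i$ because $\rho_i\ne0$. So $F$ amounts to automorphisms of the based fundamental groupoids of the $L_j$ that fix the boundary loops. By the groupoid form of the Dehn--Nielsen--Baer theorem \cite{Wa}, these automorphisms form the mapping class groups $\mathcal M(L_j)$ relative to the boundary. An isomorphism between two such $\Phi$ is determined by its components at the $a_i$. Therefore
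\[
K\cong\Big(\R^N\times\prod_j\mathcal M(L_j)\Big)\Big/\Z^N ,
\]
where the $i$-th generator of $\Z^N$ is the translation by $\rho_i$ combined with opposite Dehn twists on the two sides of $T_i$. This is an extension of the torus $\mathbb T^N$ by $\prod_j\mathcal M(L_j)$, the static Picard group found in \cite{RS}.
\end{example}

\begin{rem}
In \cite{RS} the Picard group is also identified with the group of outer Poisson automorphisms. This can fail when there are orientation-reversing symmetries. Take $\omega=(x^{-1}+\frac12)\,dx\wedge d\theta$ on $S^2$, where $x\in[-1,1]$ is the height. The reflection $x\mapsto-x$ changes $\omega$ by a smooth form, so it gives an element of $\Pic(S^2)$ exchanging the hemispheres. A Poisson diffeomorphism exchanging them would reverse the orientation, and hence the sign of the regularized volume \cite{R}. That volume is $2\pi$, so no such diffeomorphism exists.
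\end{rem}

\begin{example}\label{ex:toric}
Let $M$ be a smooth complete toric variety of complex dimension $2n$, with lattice $L$, fan $\Sigma$ and primitive ray generators $v_1,\dots,v_r$. A nondegenerate skew form $\sigma$ on $L\otimes\C$ defines an invariant holomorphic log symplectic form. The space $\wh M$ is the product of the nonnegative part of $M$ and the compact torus. By Lemma \ref{lem:factor}, $\cE(M)$ is equivalent to the product of the poset of cones and the group $L$. The meridians of the holomorphic branches are the $v_i$, and their biresidues are $\frac12\sigma(v_i,v_j)$.

A marked equivalence preserving the holomorphic branches thus gives a lattice isomorphism preserving the fan and $\sigma$. This determines it up to isomorphism, since we can normalize the arrows from all cones to the zero cone. So two such varieties are holomorphically Morita equivalent only if they are isomorphic. The finite group $\Aut(\Sigma,\sigma)$ acts by Poisson automorphisms. We have $\R^N=\C^r$ and $Z=L$, and up to a nonzero factor the period map is $b\mapsto(\sigma(v_i,b))_i$. It extends to an injection $L\otimes\C\to\C^r$. Corollaries \ref{cor:seq} and \ref{cor:hol} give
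\[
\Pic_{\mathrm{hol}}(M)\cong\big((\C^*)^{2n}\times\C^{\,r-2n}\big)\rtimes\Aut(\Sigma,\sigma).
\]
\end{example}

\begin{rem}\label{rem:sharp}
Neither hypothesis of Theorem \ref{thm:main} can simply be dropped. The structure $x\,\partial_x\wedge\partial_y$ has the same period category on the plane and on the strip $|y|<1$. The moment map is $\pm y$, so only the plane is full, and the two are not Morita equivalent.

For normal crossings, every diffeomorphism preserving the divisor, the biresidues and the period class is matched by a Morita self-equivalence. Now take a structure on $S^2$ with a single zero $p$, near which $\pi=(x^2+y^4)\,\partial_x\wedge\partial_y$, and such that a reflection $y\mapsto-y$ carries $\pi$ to $-\pi$. The field $E=2x\partial_x+y\partial_y$ preserves the Pfaffian ideal, and $\omega=-d(i_E\omega)$ near $p$. So $\omega$ has a logarithmic primitive near its polar set, and there are no residues or periods to preserve. The reflection preserves the ideal and reverses the orientation of $T_pS^2$. No Morita self-equivalence does this. Indeed, a local section of $s$ would give an orientation-reversing germ $\varphi$ at $p$ with $\omega-\varphi^*\omega$ smooth, whereas $\omega$ and $-\varphi^*\omega$ are unbounded and have the same sign.
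\end{rem}

\end{document}
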